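\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\pl}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\vv}{{\rm v}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bz}{{\bf z}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\Res}{\operatorname{Res}}
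\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Gauge covariance of the $\HH^3$-WZW model]{The $\HH^3$-Wess-Zumino-Witten model at all levels $k>2$: independence of the extension and full gauge covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillarmou, Kupiainen and Rhodes constructed the $\HH^3$-WZW path integral of level $k>3$ on a closed Riemann surface, twisted by a rank $2$ holomorphic bundle. Their definition uses a presentation of the bundle as an extension of line bundles, and they asked whether the result depends on it. We prove that, with the right normalising constant, it does not. This holds in every genus, for every bundle, for subbundles of different degrees, and for the whole measure as well as for the correlation functions. We also extend the construction to all $k>2$, using critical chaos at $k=3$ and the dual atomic chaos for $k<3$. In this whole range the model is covariant under the full complex gauge group and satisfies the correspondence with Liouville theory.
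\end{abstract}

\maketitle

\section{Introduction}

The Wess-Zumino-Witten (WZW) model with target $\HH^3={\rm SL}(2,\C)/{\rm SU}(2)$ is a conformal field theory whose path integral reduces to Gaussian integrals, as observed by Gaw\k{e}dzki and Kupiainen \cite{GK}. Guillarmou, Kupiainen and Rhodes \cite{GKR} turned this into a probabilistic construction for levels $k>3$, and proved the correspondence with Liouville theory predicted in \cite{RT,HS}.

The characteristic property of a WZW model is its covariance under the complex gauge group. The construction of \cite{GKR} singles out a line subbundle, and only the triangular part of this symmetry is established there. Independence of the subbundle is stated as an open problem in \cite[Section 1.8]{GKR}. In this paper we solve that problem and remove the restriction $k>3$.

\subsection{The gauged $\HH^3$ model}
Let $\Sigma$ be a closed connected Riemann surface of genus $\bg$ and Euler characteristic $\chi$, with a compatible metric $g$. Let $E$ be a rank $2$ holomorphic bundle with trivial determinant, and $g_E$ a Hermitian metric on $E$ of determinant one. Formally, the model is an integral over all such metrics with weight $e^{k\tilde S}$, where $\tilde S$ is the WZW action relative to $g_E$.

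Choose a holomorphic line subbundle $L\subset E$ (it is $\mc L^{-1}$ in \cite{GKR}) and put $N={\rm Hom}(E/L,L)=L^2$. In the splitting $E=L\oplus L^\perp$, the operator $\db_E$ is triangular with off-diagonal entry $\beta\in\Omega^{0,1}(N)$. A metric is then described by a real function $\phi$ and a section $\gamma$ of $N$: it gives $N$ the squared norm $e^{-2\phi}|\cdot|^2$ and makes the graph of $\gamma$ orthogonal to $L$. With $c_1(N)$ the Chern form, the action is
\begin{equation}\label{action}
\tilde S(\phi,\gamma)=-\frac1{4\pi}\int_\Sigma\big(|d\phi|^2+4e^{-2\phi}|\db\gamma+\beta|^2-4|\beta|^2\big)d\vv_g+\int_\Sigma\phi\,c_1(N).
\end{equation}
As a function of the metric it does not depend on $L$ \cite[Lemma 5.9]{GKR}; it is a multiple of Donaldson's functional \cite{Don}.

\subsection{Probabilistic definition}
Let $k>2$ and $b=(k-2)^{-1/2}$. In \cite{GKR}, $\phi$ is $b$ times a Gaussian Free Field (GFF) with a drift. Given $\phi$, the form $\db\gamma+\beta$ is a white noise whose intensity is the Gaussian multiplicative chaos $e^{2\phi}d\vv_g$. This chaos exists only for $k>3$. We replace it by the critical chaos for $k=3$ and by the dual atomic chaos for $2<k<3$. In the last case $\db\gamma+\beta$ is, given $\phi$, a stable noise of index $2(k-2)$.

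Let $\bz=(z_1,\dots,z_m)$ be distinct points, $m\geq0$, with spins $j_\ell<-1/2$, and put
\[a_\ell:=2(j_\ell+1)<1 .\]
Definition \ref{def:PI} gives a nonzero $\sigma$-finite measure $\nu^{L}_{\bz,\ba}$ on pairs $(\phi,\gamma)$, which is the path integral with the insertion $\prod_\ell e^{a_\ell\phi(z_\ell)}$. Under it, $\gamma$ is a measurable section and the values $\gamma(z_\ell)$ are defined. We call the image $\rho^L_{\bz,\ba}$ of $\nu^L_{\bz,\ba}$ under $\gamma(\bz)$ the \emph{correlation measure}. Its Fourier transform is the correlation function of the fields $V_{j_\ell,\mu_\ell}(z_\ell)$ of \cite{GKR}. For $k>3$ our definition is that of \cite{GKR} up to normalisation (Remark \ref{rem:GKR}).

\subsection{Independence of the extension}
To compare two subbundles we use the variables
\begin{equation}\label{intrinsic}
\Lambda(z):=\text{graph of }\gamma(z)\in\PP(E_z),\qquad \Phi:=\phi-\log(1+|\gamma|^2).
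\end{equation}
Thus $\Lambda$ is a measurable field of lines and $\Phi$ is a distribution. Let $\langle\cdot\rangle^L_{\bz,\ba}$ be the measure on $(\Phi,\Lambda,\Lambda(\bz))$ obtained from
\begin{equation}\label{intrinsicmeasure}
\prod_{\ell}(1+|\gamma(z_\ell)|^2)^{-a_\ell}\,\nu^L_{\bz,\ba}.
\end{equation}

\begin{theorem}\label{th:main}
Let $k>2$. For every $\Sigma$, every $(E,g_E)$, all distinct points $\bz$ and all spins $j_\ell<-1/2$, the measure $\langle\cdot\rangle^L_{\bz,\ba}$ does not depend on the holomorphic line subbundle $L\subset E$.
\end{theorem}

There is no assumption on $E$, on the degrees of the subbundles, or on the sum of the spins. For $m=0$ the theorem concerns the path integral itself. For the correlation measures it reads as follows. Let $L,L'$ be two subbundles, and let $R_\ell x=(A_\ell x+B_\ell)/(C_\ell x+D_\ell)$, $R_\ell\in{\rm SU}(2)$, be the change between unitary frames of $E_{z_\ell}$ adapted to them. Then
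\[\int\psi\,d\rho^{L'}_{\bz,\ba}=\int\psi(R_1x_1,\dots,R_mx_m)\prod_\ell|C_\ell x_\ell+D_\ell|^{-4(j_\ell+1)}\rho^L_{\bz,\ba}(dx).\]

\subsection{Gauge covariance}
Take $E=\Sigma\times\C^2$ with its standard metric and the operator $\db+A^{0,1}$, where $A$ is a smooth ${\rm SU}(2)$ connection. Theorem \ref{th:main} gives a measure $\langle\cdot\rangle^A_{\bz,\ba}$ that depends only on $A$ and $g$. For $h\in C^\infty(\Sigma,{\rm SL}(2,\C))$, let $h.A$ be the unitary connection with $\db+(h.A)^{0,1}=h(\db+A^{0,1})h^{-1}$. Let $r_h$ be the function on $\PP(E)$ given by $r_h(\C e)=|he|^2/|e|^2$.

\begin{theorem}\label{th:gauge}
For $k>2$, all $A$ and $h$ as above, and all measurable $F\geq0$,
\[\langle F(\Phi,\Lambda)\rangle^{h.A}_{\bz,\ba}=e^{-k\tilde S_A(h)}\Big\langle F\big(\Phi-\log r_h(\Lambda),h\Lambda\big)\prod_\ell r_h(\Lambda(z_\ell))^{-a_\ell}\Big\rangle^A_{\bz,\ba},\]
where $\tilde S_A(h)$ is the action \eqref{action} of the metric $|h\cdot|^2$. The measure is Weyl covariant, with central charge $3k/(k-2)$ and conformal weights $-j_\ell(j_\ell+1)/(k-2)$.
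\end{theorem}

This is the covariance expected in \cite[Section 1.6]{GKR}, which is the integrated form of the Kac-Moody symmetry.

\subsection{The correspondence with Liouville theory}
The following is made precise in Theorem \ref{th:Liouville}.

\begin{theorem}\label{th:introL}
For every $k>2$, the correlation functions are integrals of Liouville correlation functions with background charge $Q=b+1/b$, weights $2b(j_\ell+1)+1/b$ at the $z_\ell$, and degenerate weights in $-\mathbb N/b$ at the zeros of a meromorphic form. The Liouville coupling constant is $2\min(b,1/b)$.
\end{theorem}

The range $k>2$ is the whole range in which the effective action of $\phi$, whose coefficient is $k-2$, is positive. For $k<3$ the use of the atomic chaos is a definition, supported by the three theorems. We do not claim that it is a limit of cut-off path integrals. We do not treat spins $j\geq-1/2$ or the gluing axioms.

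\subsection{Method and earlier work}
The proof has three parts.
\begin{enumerate}
\item For the trivial bundle on any surface, the correlation measures are M\"obius covariant (Section \ref{s:ward}).
\item Every bundle is a Hecke modification of the trivial one at points $p_i$, along directions $\xi_i\in\hat\C$. For finite $\xi_i$ this amounts to inserting a field of spin $-k/2$ at $p_i$. At $\xi_i=\infty$ the degree of the subbundle jumps. We prove continuity at this point: the limit is produced by one large atom of the chaos near $p_i$ (Section \ref{s:hecke}).
\item Both steps need a large total weight $\sum a_\ell$. Adding many insertions of small weight provides it and determines the whole measure (Section \ref{s:proof}).
\end{enumerate}

The description by extensions is due to Gaw\k{e}dzki \cite{Gaw}. Step (1) is a probabilistic version of the fact that screening operators commute with the currents in Wakimoto's free field realisation \cite{Wak}, and it uses Gaussian integration by parts as in \cite{KRV1}. For $k<3$ our interaction is the second screening operator of \cite{PRY,GN}, and the atomic chaos is that of \cite{BJRV}. The link between spin $k/2$ fields, spectral flow and Hecke modifications is known in physics \cite{MO,Tes,GW,GT}; see \cite{AFW} for Hecke modifications of conformal blocks. Step (2) uses the localisation method and the explicit tail constant of Rhodes and Vargas \cite{RV2}, which rests on the DOZZ formula \cite{KRV2}. Related measures with Kac-Moody symmetry on loop groups are studied in \cite{Bav}.

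\section{Preliminary background}

\subsection{Geometric background}
Forms are identified with their coefficients in a local coordinate $x$. We integrate $(1,1)$-forms against $d^2x$, and $|dx|=|d\bar x|=1$ in the Euclidean metric. Let $\omega_1,\dots,\omega_\bg$ be an orthonormal basis of holomorphic $1$-forms. Let $\vv=\bg^{-1}\sum_a|\omega_a|^2d^2x$, or the round probability measure if $\bg=0$. The Green function is defined by
\[\pl_x\db_xG(x,y)=-\tfrac\pi2(\delta_y-\vv),\qquad\int G(x,y)\vv(dy)=0 .\]
Write $G(x,y)=-\log|x-y|+H(x,y)$ in a chart. Unless stated otherwise, $g$ is the Arakelov metric $e^{-2H(x,x)}|dx|^2$. Then $G=-\log d_g+o(1)$ near the diagonal, and the scalar curvature satisfies $K_g\vv_g=4\pi\chi\vv$.

A metric on a line bundle $N$ is \emph{admissible} if $c_1(N)=(\deg N)\vv$. The bundle $\mc O(\sum d_ip_i)$ carries the admissible metric $|1|=e^{-\sum d_iG(\cdot,p_i)}$. We write $h^i=\dim H^i(N)$.

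\subsection{Determinants}
The $L^2$ products give Haar measures on $H^0(N)$ and $H^1(N)$. Set
\[\mathfrak q_N=\frac{C_{\deg N}}{\det(\db_N^*\db_N)}\,\frac{{\rm Haar}(H^0(N))}{{\rm Haar}(H^1(N))}.\]
Without the constant $C_{\deg N}$, this is the Quillen norm written as a ratio of volumes. We use two known facts.

\smallskip\noindent(Q1) \emph{Anomaly formula} \cite[Lemma 6.2]{GKR}. Replacing $|\cdot|^2$ by $e^{-2u}|\cdot|^2$ multiplies $\mathfrak q_N$ by
\[\exp\Big(\frac1{2\pi}\int|du|^2d\vv_g-\frac1{4\pi}\int K_gu\,d\vv_g-2\int u\,c_1(N)\Big).\]

\noindent(Q2) \emph{Insertion theorem} \cite{ABMNV,BL}, \cite[Theorem 1.2]{Wen}. There are constants $C_d>0$, with $C_0=1$, with the following property. For all admissible $N$ and all $p$, the cohomology sequence of $0\to N(-p)\to N\to N_p\to0$ identifies $\mathfrak q_N$ with the product of $\mathfrak q_{N(-p)}$ and the Lebesgue measure of the Hermitian line $N_p$.

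\smallskip
On the sphere, (Q2) follows from homogeneity. We fix these constants $C_d$ from now on.

\subsection{Gaussian multiplicative chaos}
Let $X$ be the GFF with covariance $G$ and $X_\eps$ its circle averages. For $0<\sigma<2$ let $M_\sigma=\lim_\eps\eps^{\sigma^2/2}e^{\sigma X_\eps}\vv_g$. Masses of open sets have all negative moments, and \cite{RV1}
\begin{equation}\label{multifractal}
\E[M_\sigma(B(x,r))^t]\leq Cr^{(2+\sigma^2/2)t-\sigma^2t^2/2},\qquad0<t<4/\sigma^2 .
\end{equation}
The same bounds hold for the regularised measures on scales above the cut-off. We write $\E[V_\alpha(w)F]=\lim_\eps\E[\eps^{\alpha^2/2}e^{\alpha X_\eps(w)}F]$, understood through the Cameron-Martin shift.

Let $\Gam$ be Euler's function, and put
\[\kappa_b=(\pi b^2)^{2b^2}\frac{\Gam(1-b^2)}{\pi\Gam(b^2)},\qquad\lambda_b=\frac{\pi}{\Gam(1+b^{-2})}.\]
Define a random measure $\theta$ as follows.
\begin{itemize}
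\item For $k>3$, $\theta=\kappa_bM_{2b}$.
\item For $k=3$, $\theta$ is the limit in probability of $\kappa_bM_{2b}$ as $b\uparrow1$. By \cite[Theorem 1.1]{APS} and the Markov property, it exists and is a positive multiple of the critical chaos.
\item For $2<k<3$, $\theta=\sum_it_i\delta_{w_i}$. Given $X$, the $(t_i,w_i)$ form a Poisson process of intensity $\lambda_bt^{-1-1/b^2}dt\,M_{2/b}(dw)$.
\end{itemize}
In all cases, shifting $X$ by a smooth $u$ replaces $\theta$ by $e^{2bu}\theta$, and replacing $g$ by $e^\omega g$ replaces $\theta$ by $e^{(1+b^2)\omega}\theta$. For $k<3$ this holds in law given $X$. With $q:=2\min(1,k-2)$ we have, for $k\neq3$ and $f\geq0$,
\begin{equation}\label{laplace}
\E\big[e^{-\int fd\theta}\,\big|\,X\big]=\exp\Big(-\tilde\kappa_b\int f^{q/2}dM_{qb}\Big).
\end{equation}
Here $\tilde\kappa_b=\kappa_b$ if $k>3$, and $\tilde\kappa_b=\lambda_bb^2\Gam(1-b^{-2})$ if $k<3$. The next lemma is proved in the appendix.

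\begin{lemma}\label{l:moments}
The $\theta$-mass of a nonempty open set has all negative moments. If $\kappa<1+b^2$, there are $\delta,\delta'>0$ such that, for all $x$ and $r$,
\[\E\Big[\Big(\int_{B(x,r)}d_g(x,\cdot)^{-2\kappa}d\theta\Big)^\delta\Big]\leq Cr^{\delta'}.\]
Both bounds are uniform as $k\downarrow3$, for fixed $\kappa<2$.
\end{lemma}

\section{Probabilistic construction of the path integral}\label{s:def}

\subsection{Witten fields}
Fix a Hermitian holomorphic line bundle $N$ and $\beta\in\Omega^{0,1}(N)$. Let $W_\bz$ be the space of meromorphic $N^{-1}$-valued $1$-forms with at most simple poles at $\bz$. Thus $W_\emptyset$ is dual to $H^1(N)$. For $x\in\prod_\ell N_{z_\ell}$ set
\[y_x(\Gamma)=\sum_\ell x_\ell\Res_{z_\ell}\Gamma-\frac1\pi\int_\Sigma\Gamma\beta .\]
Given a measure $\vartheta$, let $\Xi$ be the complex white noise with $\E|\Xi(\Gamma)|^2=\|\Gamma\|_\vartheta^2:=\int|\Gamma|^2d\vartheta$. The Witten field solves $\db\gamma+\beta=-\pi\Xi$. By the Cauchy formula, this means that $\Xi=y_{\gamma(\bz)}$ on $W_\bz$ for every $\bz$.

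We define a measure $\Pi_\vartheta$ on solutions. Condition $\Xi$ on the solvability constraint, which is the case $\bz=\emptyset$, and weight by the Gaussian density of this constraint. Then add to $\gamma$ a Haar distributed element of $H^0(N)$. The product of the two Haar normalisations is fixed by $\mathfrak q_N$.

Call $\bz$ \emph{large} if $m>\deg N$. In that case the sequence
\[0\to H^0(N)\to\textstyle\prod_\ell N_{z_\ell}\to W_\bz^*\to H^1(N)\to0\]
is exact, so $\mathfrak q_N$ and $dx$ determine a Haar measure on $W_\bz^*$. If $\sfp_\vartheta$ is the Gaussian density of $\Xi|_{W_\bz}$ for that measure, then
\begin{equation}\label{marginal}
\Pi_\vartheta(\gamma(\bz)\in dx)=\sfp_\vartheta(y_x)\,dx .
\end{equation}

For $u\notin\bz$, choose measurably $\Gamma_u\in W_{\bz\cup u}$ with residue $1$ at $u$ in a unit frame and
\[|\Gamma_u|\leq Cd_g(\cdot,u)^{-1}+C\textstyle\sum_\ell d_g(\cdot,z_\ell)^{-1}.\]
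The Green kernel of $\db$ on $K_\Sigma\otimes N^{-1}(\bz)$ provides such forms. Given $\gamma(\bz)=x$, Gaussian conditioning gives
\begin{equation}\label{conditional}
\gamma(u)=\Xi(\Gamma_u)+\langle\Gamma_u,w\rangle_\vartheta-y_x(\Gamma_u).
\end{equation}
Here $\Xi$ is unconditioned, and $w\in W_\bz$ is defined by $\langle\cdot,w\rangle_\vartheta=y_x-\Xi$ on $W_\bz$.

\subsection{The path integral}
Let
\[\mathsf m=\sum_\ell a_\ell\delta_{z_\ell}-\frac{K_g}{4\pi}\vv_g+(k-2)c_1(N),\qquad s=\mathsf m(\Sigma)=\sum_\ell a_\ell+(k-2)\deg N-\chi .\]
Put $U=b^2\int G(\cdot,y)\mathsf m(dy)$ and $B=\frac{b^2}2\iint G\,d\mathsf m\,d\mathsf m$, where the diagonal terms of the atoms are omitted. Put also $Z=(\det\Delta_g/\vv_g(\Sigma))^{-1/2}$.

\begin{definition}\label{def:PI}
For $k>2$, $a_\ell<1$ and measurable $F\geq0$,
\[\nu^{N,\beta}_{\bz,\ba}(F)=Ze^{\frac k\pi\|\beta\|_2^2+B}\int_\R e^{sbc}\,\E\Big[\int F\big(U+b(X+c),\gamma\big)\,\Pi_{e^{2U+2bc}\theta}(d\gamma)\Big]dc .\]
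When $(N,\beta)$ comes from $(E,g_E,L)$, this measure is $\nu^L_{\bz,\ba}$.
\end{definition}

By Lemma \ref{l:moments}, $\|\Gamma_u\|_{e^{2U}\theta}$ has a small positive moment, bounded uniformly in $u$. Hence $\gamma$ is defined almost everywhere and at each $z_\ell$, it lies in $L^\delta$ for some $\delta>0$, and \eqref{intrinsic} makes sense.

The definition is the Cameron-Martin form of the weight $e^{\int\phi\,d\mathsf m}$ applied to $\phi=b(X+c)$. In that form it makes sense for any metric $g$. The proofs of Weyl covariance in \cite[Proposition 6.11, Lemma 6.18]{GKR} use only the two scaling rules for $\theta$, so they apply for all $k>2$. The Weyl factor does not involve $L$. It is therefore enough to work with the Arakelov metric.

\begin{remark}\label{rem:GKR}
For $k>3$, \cite[Definition 6.10]{GKR} is the above definition with $(\pi k)^{-1}M_{2b}$ in place of $\theta$ and another prefactor; we take the sign of $\gamma$ dictated by \eqref{action}. Hence the two path integrals agree after the shift $\phi\mapsto\phi+\frac12\log(\pi k\kappa_b)$, up to a positive factor depending only on $k$, $\Sigma$, $\deg N$ and $h^0$. Theorem \ref{th:main} determines the normalisation under which different extensions agree.
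\end{remark}

We will often use the following bound. Fix a norm $|\cdot|_W$ on $W_\bz$. By compactness, any open set contains finitely many discs such that each unit vector of $W_\bz$ is bounded below on one of them. Let $\theta_*$ be the least $\theta$-mass of these discs. It has all negative moments, and
\begin{equation}\label{gram}
\|\Gamma\|^2_{e^{2U}\theta}\geq C^{-1}\theta_*|\Gamma|_W^2 .
\end{equation}
Let $\bz$ be large and $\psi\geq0$ be bounded with compact support. Bounding the Gaussian density on $W_\emptyset^*$ or on $W_\bz^*$ gives
\begin{equation}\label{domination}
\int\psi(x)\,\sfp_{e^{2U+2bc}\theta}(y_x)\,dx\leq C\min\big((e^{2bc}\theta_*)^{-h^1},(e^{2bc}\theta_*)^{-\dim W_\bz}\big).
\end{equation}
So the correlation measure is Radon if $2h^1<s<2\dim W_\bz$. The first inequality is the admissibility bound of \cite{GKR}.

\subsection{Change of Hermitian metric}
The next lemma is the triangular covariance of \cite[Proposition 6.15]{GKR} in our notation.

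\begin{lemma}\label{l:triangular}
Let $u$ be a smooth real function and $v$ a smooth section of $N$. Let $N'$ be $N$ with the squared norm $e^{-2u}|\cdot|^2$. Then $\nu^{N',\beta+\db v}_{\bz,\ba}$ is the image of
$e^{-k\tilde S(u,v)-\sum a_\ell u(z_\ell)}\nu^{N,\beta}_{\bz,\ba}$ under $(\phi,\gamma)\mapsto(\phi-u,\gamma-v)$.
\end{lemma}

\begin{proof}
The substitution preserves $\db\gamma+\beta$ and the variance of the noise. The measure $\mathsf m$ changes by $-(2\pi b^2)^{-1}\Delta_gu\,\vv_g$. After translating $c$ by $b^{-1}\int u\,d\vv$, the factor $e^{B+sbc}$ is multiplied by $\exp(\frac{k-2}{4\pi}\int|du|^2d\vv_g-\int u\,d\mathsf m)$. Multiply this by (Q1) and by the change of $e^{\frac k\pi\|\beta\|_2^2}$, and compare with \eqref{action}.
\end{proof}

Let $g_E'$ be the metric with coordinates $(u,v)$. The ratio $|\cdot|^2_{g_E'}/|\cdot|^2_{g_E}$ is a function $r$ on $\PP(E)$, equal to $(e^u+e^{-u}|\gamma-v|^2)/(1+|\gamma|^2)$ on the graph of $\gamma$. The lemma therefore gives
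\begin{equation}\label{changemetric}
\langle F(\Phi,\Lambda)\rangle^{L,g_E'}_{\bz,\ba}=e^{-k\tilde S(g_E')}\Big\langle F(\Phi-\log r(\Lambda),\Lambda)\prod_\ell r(\Lambda(z_\ell))^{-a_\ell}\Big\rangle^{L,g_E}_{\bz,\ba}.
\end{equation}
Neither $r$ nor $\tilde S(g_E')$ depends on $L$. So we may choose $g_E$ freely when comparing two subbundles.

\section{M\"obius covariance for the trivial bundle}\label{s:ward}

\begin{proposition}\label{p:ward}
Let $k\neq3$, let $N$ be trivial with its flat metric, and let $\beta=0$. Assume $a_\ell<1$ and $A:=\sum_\ell a_\ell>4$, and let $\rho$ be the correlation measure. Then $\prod_\ell(1+|x_\ell|^2)^{-a_\ell}\rho(dx)$ is invariant under the diagonal action of ${\rm SU}(2)$ on $\hat\C^m$.
\end{proposition}

The proof occupies this section. Here $s=A-\chi>2\bg+2$ and $U=b^2\sum a_\ell G(\cdot,z_\ell)$. The space $W=W_\bz$ has dimension $m-1+\bg$, and $\rho$ is Radon. Let
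\[\Omega(x,z)=-2\pl_xG(x,z),\qquad\Omega_\ell=\Omega(\cdot,z_\ell).\]
We write the elements of $W$ as $\Gamma=\sum_{\ell\geq2}\mu_\ell(\Omega_\ell-\Omega_1)+\sum_a\lambda_a\omega_a$, and put $\mu_1=-\sum_{\ell\geq2}\mu_\ell$.

\subsection{Reduction to a differential equation}
It suffices to show that $\rho(\mc L\psi)=0$ for all test functions $\psi$, where
\[\mc L=\sum_\ell(x_\ell^2\pl_{x_\ell}+a_\ell x_\ell).\]
Indeed, $\rho$ is real and translation invariant. Together with translations, $\mc L$ and its conjugate generate the action of ${\rm SL}(2,\C)$ with multiplier $\prod_\ell|Cx_\ell+D|^{-2a_\ell}$. The infinitesimal invariance integrates, because for each $x$ the M\"obius maps keeping all $x_\ell$ finite form a connected set.

Write $\rho=dx_1\,\rho'(du)$ with $u_\ell=x_\ell-x_1$. Translating $c$ and rotating the noise gives $\rho'(\Psi(t\,\cdot))=|t|^{2-A}\rho'(\Psi)$ for $t\in\C^*$. After an integration by parts in $x_1$, the operator $\mc L$ becomes
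\[x_1\Big(2\sum_{\ell\geq2}u_\ell\pl_{u_\ell}+A-2\Big)+\sum_{\ell\geq2}(u_\ell^2\pl_{u_\ell}+a_\ell u_\ell).\]
The first term contributes zero by homogeneity.

By \eqref{marginal} and \eqref{laplace}, after integrating over $c$, the Fourier transform of $\rho'$ is a multiple of
\[F(\mu)=\int_{\C^\bg}f(\Gamma)\,d\lambda,\qquad f(\Gamma)=\E\Big[\Big(\int|\Gamma|^qe^{qU}dM_{qb}\Big)^{-\sigma}\Big],\qquad\sigma=s/q .\]
We have $f\leq C|\Gamma|_W^{-s}$. We must prove, in the sense of distributions on $\C^{m-1}$,
\begin{equation}\label{ward}
\mc DF=0,\qquad\mc D=\sum_{\ell\geq2}(\mu_\ell\pl_{\mu_\ell}^2+a_\ell\pl_{\mu_\ell}).
\end{equation}
The distribution $\mc DF$ is homogeneous of degree $1-A>-2(m-1)$, so it vanishes if it is supported at $0$. We therefore test against a function supported in a compact set $\mc K\not\ni0$, and let $\mc R=\{\Gamma:\mu\in\mc K\}$. On $\mc R$, $|\Gamma|_W$ is bounded below, and $\mc R\cap\{|\Gamma|_W\leq R\}$ has volume $O(R^{2\bg})$.

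\subsection{An identity between kernels}
Put
\[R_0(x,y)=\Gamma(y)\Omega(x,y)+\Gamma(x)\Omega(y,x),\qquad\eta_a=\lambda_a\Omega_1-\int\Omega(\cdot,u)\Gamma(u)\overline{\omega_a(u)}\,d^2u .\]

\begin{lemma}\label{l:kernel}
We have $\sum_a\pl_{\lambda_a}\eta_a=\bg\Omega_1$ and
\[\sum_{\ell\geq2}\mu_\ell(\Omega_\ell-\Omega_1)^{\otimes2}=R_0-\Gamma\otimes\Omega_1-\Omega_1\otimes\Gamma+\sum_a(\omega_a\otimes\eta_a+\eta_a\otimes\omega_a).\]
Moreover $R_0(x,x)=-\nabla\Gamma(x)$, where $\nabla$ is the $(1,0)$ covariant derivative of $g$.
\end{lemma}

\begin{proof}
The first claim follows from $\sum_a|\omega_a|^2=\bg\vv$ and $\int\Omega(\cdot,u)\vv(du)=0$. For the second, recall that $\Omega(\cdot,z)$ is orthogonal to the $\omega_a$, and that
\[\db_x\Omega(x,z)=\pi(\delta_z-\vv),\qquad\db_z\Omega(x,z)=-\pi\delta_x+\pi\textstyle\sum_a\omega_a(x)\overline{\omega_a(z)} .\]
Let $\eta_a^0=\eta_a-\lambda_a\Omega_1$. Consider the two kernels
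\[\textstyle\sum_{\ell\geq1}\mu_\ell\Omega_\ell^{\otimes2}-R_0\qquad\text{and}\qquad\sum_a(\omega_a\otimes\eta_a^0+\eta^0_a\otimes\omega_a).\]
For both, the $\db_x$ derivative is $\pi\sum_a(\lambda_a\vv(x)-\Gamma(x)\overline{\omega_a(x)})\omega_a(y)$, and the scalar product in $x$ with $\omega_a$ is $\eta_a^0(y)$. So they are equal. Expanding $(\Omega_\ell-\Omega_1)^{\otimes2}$ gives the claim. The diagonal value follows from $\Omega(x,y)=(x-y)^{-1}-2\pl_xH(x,y)$ and the definition of $g$.
\end{proof}

\subsection{Integration by parts}
Let $X^\eps(x)$ be the average of $X(\exp_x\eps u)$ against a smooth radial density with compact support. Let $G^\eps$ be its covariance, and define $\Omega^\eps$ and $R_0^\eps$ from $G^\eps$ as above. In a chart,
\[|\Omega^\eps(x,y)|\leq C|x-y|^{-1},\qquad|\Omega^\eps(x,y)+\Omega^\eps(y,x)|\leq C .\]
The second bound holds because $\pl_x+\pl_y$ annihilates $\log|x-y|$, and the derivative of the rescaled mollifier in its base point has zero mass. Hence, away from $\bz$, $|R_0^\eps|\leq C|\Gamma|_W$, and $R_0^\eps\to R_0$ locally uniformly off the diagonal.

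Let $\varphi$ be a cut-off equal to $0$ within distance $\delta$ of $\bz$ and to $1$ beyond distance $2\delta$. We choose it so that $|d\varphi|\leq C\delta^{-1}\varphi^{1-1/J}$, with $J$ large. Set
\[\varrho=\varphi\,e^{qU}e^{qbX^\eps-\frac12q^2b^2\E[(X^\eps)^2]},\qquad S=\int|\Gamma|^q\varrho\,d\vv_g,\qquad f_0=\E[S^{-\sigma}],\]
\[f_1(x)=\sigma\E[S^{-\sigma-1}\varrho(x)],\qquad f_2(x,y)=\sigma(\sigma+1)\E[S^{-\sigma-2}\varrho(x)\varrho(y)].\]
As in \eqref{gram}, $S\geq|\Gamma|_W^qM_*$, where $M_*$ has negative moments bounded uniformly in small $\eps$ and $\delta$. Hence $f_0\to f$ in $L^1(\mc R)$ as $\eps\to0$ and then $\delta\to0$.

Let $w=|\Gamma|^q\vv_g/\Gamma$, which is a $(0,1)$-form. The first two holomorphic derivatives of $f_0$ are
\begin{align*}
f'[\eta]&=-\tfrac q2\int w\,\eta\,f_1,\\
f''[R]&=\tfrac{q^2}4\iint w(x)w(y)R(x,y)f_2(x,y)-\tfrac q2(\tfrac q2-1)\int\frac{w}{\Gamma}R(x,x)f_1 .
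\end{align*}
We use these formulas for arbitrary forms $\eta$ and kernels $R$. For $q<2$ they are weak derivatives. Indeed $W$ has no base point outside $\bz$, so $\Gamma\mapsto|\Gamma(x)|^{q-2}$ has bounded integral over unit balls of $W$, uniformly for $x\in\operatorname{supp}\varphi$. Together with $s>2\bg+2$, this also makes all the terms below integrable over $\mc R$.

We apply $f''$ to each term of Lemma \ref{l:kernel}. The formulas give
\begin{equation}\label{euler}
-2f''[\Gamma\otimes\Omega_1]=(s+2)f'[\Omega_1]=(A+2\bg)f'[\Omega_1].
\end{equation}
An integration by parts in $\lambda$ gives
\begin{equation}\label{lambda}
2\int\sum_af''[\omega_a\otimes\eta_a]\,d\lambda=-2\bg\int f'[\Omega_1]\,d\lambda .
\end{equation}

For $R_0$, note that $\pl w=(\frac q2-1)(w/\Gamma)\nabla\Gamma$. This holds weakly for almost every $\Gamma$, since its zeros are simple. So the diagonal term of $f''[R_0]$ is $\frac q2\int\pl w\,f_1$. Either $q=2$ and $\pl w=0$, or $\frac q2=b^{-2}$. In both cases this term equals $-b^{-2}\int w\,\pl f_1$. By the Cameron-Martin formula,
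\[\pl f_1(x)=\Big(\pl\log\varphi-\frac{qb^2}2\sum_\ell a_\ell\Omega_\ell\Big)(x)f_1(x)+\frac{q^2b^2}2\int\Omega^\eps(x,y)\Gamma(y)w(y)f_2(x,y)\,d^2y .\]
Symmetrising in $(x,y)$, we obtain
\begin{equation}\label{R0}
f''[R_0]=-\sum_{\ell\geq1}a_\ell f'[\Omega_\ell]+E_1+E_2,
\end{equation}
where
\[E_1=\frac{q^2}4\iint w(x)w(y)(R_0-R_0^\eps)f_2,\qquad E_2=-\frac1{b^2}\int w\,\pl\log\varphi\,f_1 .\]
Add \eqref{euler}, \eqref{lambda} and \eqref{R0}. The terms in $f'$ cancel against $\sum_{\ell\geq2}a_\ell f'[\Omega_\ell-\Omega_1]$, and we find
\[\mc D\int f_0\,d\lambda=\int(E_1+E_2)\,d\lambda .\]

\subsection{The error terms}
It remains to show that $E_1$ and $E_2$ tend to $0$ in $L^1(\mc R)$.

Fix $\delta$. We have $|R_0-R_0^\eps|\leq C|\Gamma|_W(\one_{d_g(x,y)<r}+o_\eps(1))$ for each $r>0$, and
\[2|\Gamma(x)\Gamma(y)|^{q-1}\leq|\Gamma(x)|^q|\Gamma(y)|^{q-2}+|\Gamma(y)|^q|\Gamma(x)|^{q-2}.\]
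Let $S_y$ be the measure defining $S$ after the Cameron-Martin shift by $qbG^\eps(\cdot,y)$. By \eqref{multifractal} and $qb<2$, a small moment of its mass in $B(y,r)$ is bounded by a positive power of $r$, for $\eps<r$. Thus, for some $\kappa>0$,
\[\int_{B(y,r)}|\Gamma(x)|^qf_2(x,y)\,d\vv_g(x)\leq C\,\E\big[S_y(\Sigma)^{-\sigma-2}S_y(B(y,r))\big]\leq Cr^\kappa|\Gamma|_W^{-s-q}.\]
Therefore
\[|E_1|\leq C(r^\kappa+o_\eps(1))|\Gamma|_W^{1-s-q}\int_{\operatorname{supp}\varphi}|\Gamma(y)|^{q-2}d\vv_g .\]
Letting $\eps\to0$ and then $r\to0$ gives $E_1\to0$ in $L^1(\mc R)$.

Next let $E_2^\ell$ be the contribution of the annulus $\mc A=\{\delta\leq d_g(\cdot,z_\ell)\leq2\delta\}$, with $\eps<\delta$. Suppose first that $|\mu_\ell|\geq C_1\delta|\Gamma|_W$, with $C_1$ large. Then $|\Gamma|\asymp|\mu_\ell|/\delta$ on $\mc A$. Let $Y$ be $\delta^{-q-qb^2a_\ell}$ times the regularised $M_{qb}$-mass of $\mc A$. H\"older's inequality and the choice of $\varphi$ give
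\[|E_2^\ell|\leq C|\mu_\ell|^{-1}\E\big[S^{-\sigma-1/J}(|\Gamma|_W^qY)^{1/J}\big]\leq C|\mu_\ell|^{-1}|\Gamma|_W^{-s}\,\E[Y^{2/J}]^{1/2}.\]
The condition $a_\ell<1$ is equivalent to $q+qb^2a_\ell<2+q^2b^2/2$. So $\E[Y^{2/J}]\to0$ by \eqref{multifractal} if $J$ is large. The prefactor is integrable on $\mc R$.

Suppose now that $|\mu_\ell|<C_1\delta|\Gamma|_W$. We use
\[|E_2^\ell|\leq C\delta^{-1-qb^2a_\ell}|\Gamma|_W^{-s-q}\int_{\mc A}|\Gamma(x)|^{q-1}d\vv_g .\]
On $\{|\Gamma|_W\asymp R\}$, integrate first in $\mu_\ell$, keeping $\sum_{\ell'}\mu_{\ell'}=0$ by adjusting one other residue. For $x\in\mc A$ this gives $\int|\Gamma(x)|^{q-1}d^2\mu_\ell\leq C\delta^2R^{q+1}$. The total contribution is at most $C\delta^{3-qb^2a_\ell}R^{1+2\bg-s}$. This is summable over dyadic $R$, and it tends to $0$ because $qb^2\leq2$. This proves \eqref{ward} and Proposition \ref{p:ward}.\qed

\section{Hecke modifications}\label{s:hecke}

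\subsection{Correlations with Hecke insertions}
Fix distinct points $P=\{p_1,\dots,p_n\}$, disjoint from $\bz$, with $m>n$. Choose local coordinates $\zeta_i$ centred at $p_i$ with $g=|d\zeta_i|^2$ at $p_i$. For $\bxi\in\hat\C^n$, put $d_i=1$ if $\xi_i=\infty$ and $d_i=-1$ otherwise.

Let $U_{\bxi},B_{\bxi},s_{\bxi}$ be the quantities $U,B,s$ for the trivial bundle with weights $a_\ell$ at $z_\ell$ and $(k-2)d_i$ at $p_i$. Let $W_{\bxi}$ be the space of meromorphic $1$-forms which have at most simple poles at $\bz$ and at the $p_i$ with $d_i=-1$, and which vanish at the $p_i$ with $d_i=1$.

We normalise the Haar measure of $W_{\bxi}^*$ starting from that of $W_\bz^*$ for the trivial bundle. Allowing a pole at $p_i$ multiplies it by the Lebesgue measure of $y(\Gamma)$, where $\Res_{p_i}\Gamma=1$. Imposing a zero divides it by that of $y(\Gamma)$, where $\Gamma=d\zeta_i$ at $p_i$. Define
\begin{equation}\label{rhoxi}
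\rho_{\bxi}(dx)=Ze^{B_{\bxi}}\int_\R e^{s_{\bxi}bc}\,\E\Big[\sfp_{e^{2U_{\bxi}+2bc}\theta}\Big(\sum_\ell x_\ell\Res_{z_\ell}+\sum_{\xi_i\neq\infty}\xi_i\Res_{p_i}\Big)\Big]dc\,dx,
\end{equation}
\[\tilde\rho_{\bxi}(dx)=\prod_{\xi_i\neq\infty}(1+|\xi_i|^2)^k\prod_\ell(1+|x_\ell|^2)^{-a_\ell}\rho_{\bxi}(dx).\]

\begin{proposition}\label{p:hecke}
Let $k>2$. There is $A_0=A_0(n,k,\bg)$ such that, if $\sum_\ell a_\ell>A_0$, then $R_*\tilde\rho_{\bxi}=\tilde\rho_{R\bxi}$ for all $R\in{\rm SU}(2)$ and all $\bxi\in\hat\C^n$.
\end{proposition}

Note that $m>A_0$, since $a_\ell<1$. We first explain what $\tilde\rho_{\bxi}$ represents.

\subsection{Relation with rank 2 bundles}
Let $\mc M$ be a line bundle. Let $s_1,s_2$ be holomorphic sections of $E\otimes\mc M$ such that $s_1\wedge s_2$ has simple zeros, forming the set $P$. Outside $P$ we identify $\PP(E)$ with $\hat\C$, the point $x$ being the line of $xs_1+s_2$. Let $\xi_i$ be the kernel of $(s_1,s_2)$ at $p_i$, and let $L$ be the subbundle generically spanned by $s_1$. The rational section $s_2\mapsto s_1$ of $N$ has divisor $\sum d_ip_i$, so $N=\mc O(\sum d_ip_i)$.

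Outside $P$, a metric $g_E$ is a map $(\phi^0,\gamma^0)$ into $\HH^3$. Here $\gamma^0$ is the coordinate of $L^\perp$ and $e^{-\phi^0}=|1|_N$. We have $\beta=\db\gamma^0$, and the coordinate of $\Lambda$ is $\gamma^0+\gamma$.

Fix a smooth $\varsigma\geq0$ on $\Sigma\setminus P$, supported in small disjoint discs around the $p_i$ that avoid $\bz$, and equal to $-\log|\zeta_i|$ near $p_i$. Let $(\phi^0,\gamma^0)$ be the point at distance $\varsigma$ from $(0,0)$ on the geodesic ray towards $\xi_i$. This defines a smooth metric $g_E$ on $E$. To see it, rotate the frame by ${\rm SU}(2)$ so that $\xi_i=\infty$. Then $s_1$ vanishes simply at $p_i$, $s_1\perp s_2$, and $|s_1|/|s_2|=|\zeta_i|$. The metric $g_E$ is unchanged if the frame is rotated by ${\rm SU}(2)$.

\begin{lemma}\label{l:dictionary}
For this metric, the marginal of $\Lambda(\bz)$ under $\langle\cdot\rangle^L_{\bz,\ba}$ is $e^{k\mc S}\tilde\rho_{\bxi}$, where $\mc S$ depends only on $\varsigma$.
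\end{lemma}

\begin{proof}
Put $\phi^1=\sum d_iG(\cdot,p_i)$, $u=\phi^0-\phi^1$ and $\mc G_P=\sum_{i<j}d_id_jG(p_i,p_j)$. By Lemma \ref{l:triangular}, we may use the admissible metric on $N$ and replace $e^{\frac k\pi\|\beta\|_2^2}$ by $e^{k\mc J+\sum a_\ell\phi^1(z_\ell)}$, where
\[\mc J=\frac1{4\pi}\int\big(|du|^2+4e^{-2\phi^0}|\db\gamma^0|^2\big)d\vv_g-\deg N\int u\,d\vv .\]
Along each ray, $\gamma^0$ stays on a real line. So $|d\phi^0|^2+4e^{-2\phi^0}|\db\gamma^0|^2$ is the hyperbolic energy density $|d\varsigma|^2$. Let $\Sigma_\eps$ be the complement of the discs $\{|\zeta_i|<\eps\}$. Green's formula gives
\[\frac1{4\pi}\int_{\Sigma_\eps}|d\phi^0|^2=\frac1{4\pi}\int|du|^2+\sum_id_i\Big(u(p_i)-\int u\,d\vv\Big)-\frac n2\log\eps+\mc G_P+o(1).\]
Put $\phi_i=\lim_{p_i}(\phi^0+d_i\log|\zeta_i|)$. Then $\sum d_iu(p_i)=\sum d_i\phi_i-2\mc G_P$, and so
\[\mc J=\mc S-\sum_id_i\phi_i+\mc G_P,\qquad\mc S=\lim_{\eps\to0}\Big(\frac1{4\pi}\int_{\Sigma_\eps}|d\varsigma|^2+\frac n2\log\eps\Big).\]
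If $\xi_i=\infty$ then $\phi_i=0$. Otherwise $e^{\phi^0}\sim(1+|\xi_i|^2)e^{-\varsigma}$, so $\phi_i=\log(1+|\xi_i|^2)$.

By (Q2), the density normalised with $\mathfrak q_N$ is $e^{-2\mc G_P}$ times the one in \eqref{rhoxi}. The factors $e^{(k-2)\mc G_P}$ and $e^{\sum a_\ell\phi^1(z_\ell)}$ turn $e^B$ into $e^{B_{\bxi}}$. The norm of $N^{-1}$ turns $U$ into $U+\phi^1=U_{\bxi}$. Finally, the Cauchy formula gives $-\frac1\pi\int\Gamma\beta=\sum_{\xi_i\neq\infty}\xi_i\Res_{p_i}\Gamma$.
\end{proof}

\subsection{Asymptotics of a Gaussian density}\label{s:asymp}
We now prepare the limit $\xi_i\to\infty$. Let $k\neq3$, and let $p$ be a point with local coordinate $\zeta$. Let $D\subset D^+$ be small discs centred at $p$, of radii $r_0$ and $3r_0$. In this subsection $g=|d\zeta|^2$ on $D^+$, and $X$ is normalised to have zero average on a disc outside $D^+$. Thus $X$ has the Markov property in $D^+$.

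Let $\mc B$ be a holomorphic line bundle. We give it a norm that is smooth except at finitely many points outside $\overline{D^+}$, near which it is comparable to $d_g^{-\kappa}$ with $\kappa<1+b^2$. Let $e$ be a holomorphic frame near $p$. Choose a basis $v_0,\dots,v_{\sfn-1}$ of $H^0(\mc B)$ such that, in this frame,
\[v_0=1+O(\zeta^2),\qquad v_1=\zeta+O(\zeta^2),\qquad v_j=O(\zeta^2)\quad(j\geq2).\]
We take $D$ so small that $v_0\neq0$ and $v_1/v_0$ is univalent on $D^+$. Let $\sfp_\theta$ and $\sfp'_\theta$ be the densities of $(\Xi(v_j))_{j\geq0}$ and $(\Xi(v_j))_{j\geq2}$.

\begin{lemma}\label{l:asymp}
Assume that $\deg\mc B$ exceeds a constant depending on $k$ and $\bg$. There is $\eps_0>0$ such that $\E[\sfp_\theta(y)]\leq C|y_0|^{-2k}$ whenever $\max_{j\geq1}|y_j|\leq\eps_0|y_0|$. For fixed $y_1,\dots,y_{\sfn-1}$,
\begin{equation}\label{asymp}
\lim_{y_0\to\infty}|y_0|^{2k}\,\E[\sfp_\theta(y)]=|e(p)|^{2/b^2}\,\E\big[V_{2/b}(p)\,\sfp'_\theta(y_2,\dots,y_{\sfn-1})\big].
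\end{equation}
\end{lemma}

The probabilistic input is the next lemma, which is proved in the appendix. Put $t=\theta(D)$, and define measures $\Q_w$ by
\[\E\Big[\frac1t\int_DF(w,\theta)\,\theta(dw)\Big]=\int_D\Q_w[F(w,\cdot)]\,d^2w .\]
Define $\theta_*$ with discs outside $D^+$, and put
\[Y_w(r)=\int_{B(w,r)}|\zeta-w|^2d\theta,\qquad Y_w=\int_{D^+}|\zeta-w|^2d\theta+\sum_j\int_{\Sigma\setminus D^+}|v_j|^2d\theta .\]

\begin{lemma}\label{l:atom}
{\rm(i)} There are $\delta,\delta'>0$ such that, for all $J\geq0$, $w\in D$, $T\geq1$ and $r\leq r_0$,
\[\Q_w\big[\one_{t>T}\,\theta_*^{-J}(1+Y_w)^\delta\big]\leq C_JT^{-1/b^2},\qquad\Q_w\big[\one_{t>T}\,Y_w(r)^\delta\big]\leq Cr^{\delta'}T^{-1/b^2}.\]
{\rm(ii)} Let $\varphi\in C_c(0,\infty)$, and let $F$ be a bounded measurable function of the restriction of $\theta$ to the complement of a neighbourhood of $p$. As $T\to\infty$ and $w\to p$,
\[T^{1/b^2}\Q_w[\varphi(t/T)F]\to\lambda_b\int_0^\infty\varphi(t)\,t^{-1-1/b^2}dt\ \E[V_{2/b}(p)F].\]
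\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:asymp}]
Let $\mc G$ be the Gram matrix of the $v_j$ in $L^2(\theta)$, and view $y$ as a linear form. Then
\begin{equation}\label{density}
\sfp_\theta(y)=\frac1{\pi^\sfn\det\mc G}\exp\Big(-\sup_v\frac{|y(v)|^2}{\|v\|_\theta^2}\Big),\qquad\mc G\geq C^{-1}\theta_* .
\end{equation}
Put $\sfx=|y_0|$. We may assume $\sfx\geq1$, since $\E[\sfp_\theta]$ is bounded.

\smallskip\noindent\emph{Step 1: the large mass lies in $D$.}
Let $\wp$ be a nonconstant meromorphic function whose only pole is $p$, of order at most $\bg+1$. Fix an integer $r>2k$. Since $\deg\mc B$ is large, there is a section $v_\flat$ such that $v_\flat\wp^r$ is holomorphic and equals $e$ at $p$. Let $\varrho=\sup_{\Sigma\setminus D}|\wp|$, and set
\[\tau=\min_{\mathsf P}\int_{\Sigma\setminus D}|v_\flat\mathsf P(\wp)|^2d\theta .\]
The minimum is over monic polynomials of degree $r$ with all roots of modulus at most $2\varrho+1$.

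Let $\mathsf P\neq0$ be any polynomial of degree at most $r$. Make it monic, replace its larger roots by $0$, and add roots at $0$ to reach degree $r$. The resulting $\tilde{\mathsf P}$ satisfies $|\mathsf P(\wp)|\geq C^{-1}\|\mathsf P\|\,|\tilde{\mathsf P}(\wp)|$ on $\Sigma\setminus D$. Hence $\mc G\geq C^{-1}\tau$ on a subspace of dimension $r+1$, and
\[\det\mc G\geq C^{-1}\tau^{r+1}\theta_*^{\sfn-r-1}.\]
On the other hand, the minimiser $v=v_\flat\mathsf P(\wp)$ satisfies $\|v\|_\theta^2\leq\tau+Ct$, and $|y(v)|\geq\sfx/2$ if $\eps_0$ is small.

By \eqref{density}, the event $\{\tau>\sfx\}$ contributes $O(\sfx^{-r-1})$ to $\E[\sfp_\theta]$, and $\{\tau\leq\sfx,\ t\leq\sfx\}$ contributes $O(e^{-\sfx/C})$. Both are $o(\sfx^{-2k})$. Since $\|v_0\|_\theta^2\geq t/C$, we always have $\sfp_\theta\leq C\theta_*^{1-\sfn}/t$. On the remaining event $\mc E=\{\tau\leq\sfx<t\}$,
\begin{equation}\label{bound1}
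\sfp_\theta(y)\leq C\theta_*^{1-\sfn}\,t^{-1}e^{-\sfx^2/(Ct)} .
\end{equation}

\noindent\emph{Step 2: its position is within $O(1/\sfx)$ of a given point.}
For $w\in D$ put $v_0^w=v_0/v_0(w)$ and $v_j^w=v_j-v_j(w)v_0^w$ for $j\geq1$. Let
\[u=y(v_1^w)=y_1-y_0\frac{v_1(w)}{v_0(w)},\qquad\sigma_w=\|v_1^w\|_\theta^2,\qquad\bar\sigma=\frac1t\int_D\sigma_w\,\theta(dw).\]
Then $d^2w\asymp\sfx^{-2}d^2u$ and $C^{-1}\theta_*\leq\sigma_w\leq CY_w$. The Gram determinant of $(v_0,v_1)$ is
\[\tfrac12\iint|v_0(w)v_1(w')-v_0(w')v_1(w)|^2\theta(dw)\theta(dw')\geq C^{-1}t\bar\sigma .\]
So $\det\mc G\geq C^{-1}t\bar\sigma\theta_*^{\sfn-2}$. Fix $R\geq2$. Use both $v$ and $v_1^w$ in \eqref{density}. On $\mc E\cap\{\sigma_w\leq R\bar\sigma\}$ this gives
\[\sfp_\theta(y)\leq CR\,\theta_*^{2-\sfn}\,\frac{e^{-\sfx^2/(Ct)}}t\,\frac{e^{-|u|^2/(2\sigma_w)}}{\sigma_w}\leq CR\,\theta_*^{2-\sfn}\,\frac{e^{-\sfx^2/(Ct)}}t\,\frac{\sigma_w^{-1}+\sigma_w^{\delta}}{(1+|u|)^{2+2\delta}} .\]
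Lemma \ref{l:atom}(i), summed over dyadic values of $t$, yields
\begin{equation}\label{bound2}
\Q_w\big[\sfp_\theta\one_{\mc E}\one_{\sigma_w\leq R\bar\sigma}\big]\leq CR\,\sfx^{-2-2/b^2}(1+|u|)^{-2-2\delta}.
\end{equation}
By Markov's inequality for the probability measure $\theta|_D/t$,
\begin{equation}\label{markov}
(1-R^{-1})\,\E[\sfp_\theta\one_{\mc E}]\leq\int_D\Q_w\big[\sfp_\theta\one_{\mc E}\one_{\sigma_w\leq R\bar\sigma}\big]d^2w .
\end{equation}
Since $4+2/b^2=2k$, the case $R=2$ proves the uniform bound.

\smallskip\noindent\emph{Step 3: the limit.}
Fix $u$ and let $\sfx\to\infty$. Then $w=O(1/\sfx)$ and $\sfx^2d^2w\to d^2u$. Also $|y(v_0^w)|/\sfx\to1$ and $y(v_j^w)\to y_j$ for $j\geq2$. The change of basis from $(v_j)$ to $(v_j^w)$ has determinant tending to $1$.

Consider the bounded measures $\sfx^{2/b^2}\Q_w$ restricted to $\{\eps<t/\sfx^2<1/\eps\}$. By Lemma \ref{l:atom}(i), $Y_w$ is tight under them, and $Y_w(r)$ is small for small $r$, uniformly in $\sfx$. This has three consequences, all in measure.
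\begin{itemize}
\item $\|v_0^w\|_\theta^2/t\to|e(p)|^2$, because the mass of $D\setminus B(w,r)$ is at most $Y_w/r^2$.
\item $\langle v_0^w,v_j^w\rangle_\theta/\sfx\to0$ for $j\geq1$, because $B(w,r)$ contributes at most $C(tY_w(r))^{1/2}$ to the scalar product and the rest is tight.
\item The Gram matrix of $(v_j^w)_{j\geq1}$ is close to that of $(v_j)_{j\geq1}$ for $\theta$ restricted to $\Sigma\setminus B(p,r)$, when $r$ is small.
\end{itemize}
So Lemma \ref{l:atom}(ii) gives the limit law of the Gram matrix of $(v_0^w/\sfx,v_1^w,v_2^w,\dots)$, which is block diagonal. The limiting second block is finite, because $V_{2/b}(p)$ multiplies $\theta$ by a function comparable to $|\zeta|^{-4}$, and Lemma \ref{l:moments} applies with $\kappa=1$.

The bound $\sfp_\theta\leq C\theta_*^{1-\sfn}/t$ gives uniform integrability. On $\mc E$, \eqref{bound1} controls the values of $t/\sfx^2$ outside $(\eps,1/\eps)$. Let $\sfp''_\theta$ be the density of $(\Xi(v_j))_{j\geq1}$, and put
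\[I(u)=\lambda_b\int_0^\infty\frac{e^{-1/(|e(p)|^2t)}}{\pi|e(p)|^2t}\,t^{-1-1/b^2}dt\ \E\big[V_{2/b}(p)\,\sfp_\theta''(u,y_2,\dots)\big].\]
We obtain
\[\limsup\sfx^{2+2/b^2}\Q_w[\sfp_\theta\one_{\mc E}]\leq I(u)\leq\liminf\sfx^{2+2/b^2}\Q_w[\sfp_\theta].\]
By the choice of $\lambda_b$, the first factor of $I(u)$ is $|e(p)|^{2/b^2}$. Hence $\int I(u)d^2u$ is the right side of \eqref{asymp}. Fatou's lemma gives the lower bound in \eqref{asymp}. The upper bound follows from \eqref{markov} and the domination \eqref{bound2}, on letting $R\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{p:hecke}}
Assume first that $k\neq3$. Let $\psi\geq0$ be continuous with compact support in $\C^m$.

\smallskip\noindent\emph{Continuity at finite points.}
For $A_0$ large, $2h^1<s_{\bxi}<2\dim W_{\bxi}$ for every $\bxi$, where $h^1$ refers to $\mc O(\sum d_ip_i)$. By \eqref{domination} and dominated convergence, $\tilde\rho_{\bxi}(\psi)$ is jointly continuous in the finite coordinates of $\bxi$.

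\smallskip\noindent\emph{Continuity at infinity.}
Fix all coordinates except $\xi_i$, and let $p=p_i$. Let $\mc B$ be the bundle whose sections are $W_{\bxi}$ for finite $\xi_i$, with the norm $|\Gamma|e^{U_{\bxi}}$ and the frame $e=d\zeta_i/\zeta_i$. Then $|e(p)|=e^{U_0(p)}$, where $U_0=U_{\bxi}+G(\cdot,p)$ collects the other insertions. The norm is smooth at all the $p_j$. Its exponents at the $z_\ell$ are $1+b^2a_\ell<1+b^2$. The sections $v_j$, $j\geq2$, span the space $W_{\bxi}$ for $\xi_i=\infty$.

The conventions of Section \ref{s:asymp} are harmless. The measure of $X+c$ does not depend on which average of $X$ is set to zero, and by Cameron-Martin this change only adds a smooth drift. Flattening $g$ on $D^+$ multiplies $\theta$ by a smooth function equal to $1$ at $p$. Both changes are absorbed in the norm. They do not affect the insertion of $\lim_\eps\eps^{2/b^2}e^{\frac2b(X_\eps(p)+c)}$, which is what appears in the limit.

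In \eqref{rhoxi}, $y_0=\xi_i+O(1)$, and the other $y_j$ do not depend on $\xi_i$. Using $\sfp_{e^{2bc}\theta}(y)=e^{-2\sfn bc}\sfp_\theta(e^{-bc}y)$, Lemma \ref{l:asymp} gives
\[|\xi_i|^{2k}\,\E[\sfp_{e^{2bc}\theta}(y)]\to e^{2(k-2)(bc+U_0(p))}\,\E\big[V_{2/b}(p)\,\sfp'_{e^{2bc}\theta}(y_2,\dots)\big].\]
The right side changes the weight at $p$ from $-(k-2)$ to $k-2$ in $U_{\bxi}$, $B_{\bxi}$ and $s_{\bxi}$. By our normalisation of the Haar measures, we obtain exactly the integrand of \eqref{rhoxi} for $\xi_i=\infty$.

It remains to dominate. By the uniform bound of Lemma \ref{l:asymp}, after integrating against $\psi$, the $c$-integrand times $|\xi_i|^{2k}$ is at most $Ce^{(s_{\bxi}+2k-2\sfn)bc}$. The exponent is negative for $A_0$ large, since $\sum a_\ell<m$ and $\sfn\geq m-n+\bg-1$. This controls $c\to+\infty$.

For $c\to-\infty$, bound $\psi$ by a compactly supported function of the first $m_0$ variables, and integrate out the others. Here $m_0=m_0(n,k,\bg)$ is large enough for Lemma \ref{l:asymp} to apply to forms without poles at the remaining $z_\ell$. This gives the same bound with $\sfn\leq m_0+n+\bg$, and the exponent is positive for $A_0$ large. Thus $\tilde\rho_{\bxi}(\psi)$ is continuous in each $\xi_i\in\hat\C$ separately.

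\smallskip\noindent\emph{Conclusion.}
On $\C^n\times\C^m$, the measure $\rho_{\bxi}(dx)\,d\bxi$ is the correlation measure of the trivial bundle with additional weights $2-k$ at the $p_i$. By Proposition \ref{p:ward}, $\tilde\rho_{\bxi}(dx)\prod_i(1+|\xi_i|^2)^{-2}d\bxi$ is ${\rm SU}(2)$-invariant.

Take $\psi$ with compact support in $(\hat\C\setminus\{\infty,R\infty\})^m$. Then $\tilde\rho_{\bxi}(\psi\circ R)=\tilde\rho_{R\bxi}(\psi)$ for almost every $\bxi$. By joint continuity this holds whenever $\bxi$ and $R\bxi$ are finite. Separate continuity extends it to all $\bxi$, one coordinate at a time. The measures are absolutely continuous, so they are equal.

Finally let $k\downarrow3$; the constant $A_0$ can be chosen uniformly. The Gram matrices in \eqref{rhoxi} converge in probability, by the definition of $\theta$ and the uniform bound of Lemma \ref{l:moments} near the $z_\ell$. By \eqref{domination} and the uniform negative moments, $\tilde\rho_{\bxi}(\psi)$ converges to its value at $k=3$. The identity passes to the limit.\qed

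\section{Independence of the extension and gauge covariance}\label{s:proof}

\subsection{Correlation measures with large total weight}
Fix $(\bz,\ba)$ and two subbundles $L_1,L_2$. Let $\mc M$ have large degree, and take a generic $s_2\in H^0(E\otimes\mc M)$. It vanishes nowhere, so it spans a subbundle $L'$. Its images in the spaces $H^0((E/L_i)\otimes\mc M)$ are generic, so they have simple zeros outside $\bz$. It suffices to compare $L'$ with $L$, where $L$ is $L_1$ or $L_2$.

For generic $s_1\in H^0(L\otimes\mc M)$, the zeros $P$ of $s_1\wedge s_2$ are simple and avoid $\bz$. The rotation $Rx=-1/x$ replaces the frame by one whose first vector spans $L'$. It replaces $\bxi$ by $R\bxi$ and preserves the metric of Lemma \ref{l:dictionary}. That lemma, Proposition \ref{p:hecke} and \eqref{changemetric} therefore give the following, for any $g_E$.

\smallskip\noindent$(*)$ \emph{For every set of insertions disjoint from $P$ with total weight greater than $A_0$, the joint marginal of $\Lambda$ at these points is the same for $L$ and $L'$.}

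\subsection{Proof of Theorem \ref{th:main}}
Points of weight $0$ do not change the measure, so we may add such points to $\bz$, outside $P$. Let $f>0$ be a smooth function close to a large constant. We take this constant large enough, and then add enough points of weight $0$, so that for both $L$ and $L'$ the set $\bz$ is large and
\[\sum a_\ell+\min f>A_0,\qquad2h^1<s+\min f\leq s+\max f<2\dim W_\bz .\]
Let $\psi\geq0$ be continuous on $\prod_\ell\PP(E_{z_\ell})$, with compact support away from $L$ and $L'$.

Let $u_1,u_2,\dots$ be independent with law $\vv$. Add insertions of weights $f(u_i)/n$ at $u_1,\dots,u_n$, and let $I_n^L$ be the resulting integral of $\psi(\Lambda(\bz))$. By $(*)$, $I_n^L=I_n^{L'}$ almost surely for large $n$. We claim that
\begin{equation}\label{LLN}
I_n^L\to\big\langle e^{\int\Phi f\,d\vv}\psi(\Lambda(\bz))\big\rangle^L_{\bz,\ba}<\infty\quad\text{in probability,}
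\end{equation}
and the same for $L'$.

Put
\[U_n=\frac{b^2}n\sum_{i\leq n}f(u_i)G(\cdot,u_i),\qquad U_\infty=b^2\int G(\cdot,u)f(u)\vv(du),\qquad\vartheta=e^{2U+2bc}\theta .\]
Let $B_n,s_n$ be the values of $B,s$ with the new insertions. By the law of large numbers they converge in probability to the values for $\mathsf m+f\vv$. Up to a constant factor,
\[I_n^L=e^{B_n}\iint e^{s_nbc}\,\tilde\psi(x)\,\E\Big[\sfp_{e^{2U_n}\vartheta}(y_x)\,e^{-\frac1n\sum_if(u_i)\log(1+|\gamma_n(u_i)|^2)}\Big]dx\,dc .\]
Here $\tilde\psi$ includes the weights in \eqref{intrinsicmeasure}. The field $\gamma_n$ is given by \eqref{conditional} for the measure $e^{2U_n}\vartheta$ and the noise $\Xi(e^{U_n}\cdot)$, where $\Xi$ is a single noise of intensity $\vartheta$. The last exponential is at most $1$, and $U_n\geq-C$. So \eqref{gram} and \eqref{domination} provide domination, and it suffices to prove convergence in probability for fixed $c$ and $x$.

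Let $\Delta_n=e^{U_n}-e^{U_\infty}$. By independence, $\E[\Delta_n(z)^2]\to0$ uniformly in $z$. Given $u_1$, the conditional expectation of $\Delta_n(z)^2$ tends to $0$ for $z\neq u_1$, and it is at most $Cd_g(z,u_1)^{-C/n}$. Lemma \ref{l:moments}, Jensen's inequality and dominated convergence then give, for small $\delta$ and all $\Gamma\in W_\bz$,
\[\E\|\Delta_n\Gamma\|_\vartheta^\delta\to0,\qquad\E\|\Delta_n\Gamma_{u_1}\|_\vartheta^\delta\to0 .\]
The first limit shows that the densities converge, and so do the vectors $w_n$ of \eqref{conditional}. Moreover, with norms in $L^2(\vartheta)$,
\[|\gamma_n(u)-\gamma_\infty(u)|\leq|\Xi(\Delta_n\Gamma_u)|+\|\Delta_n\Gamma_u\|\,\|e^{U_n}w_n\|+\|e^{U_\infty}\Gamma_u\|\,\|e^{U_n}w_n-e^{U_\infty}w_\infty\| .\]
By the second limit and exchangeability of the $u_i$, we get $\frac1n\sum_i|\gamma_n(u_i)-\gamma_\infty(u_i)|^\delta\to0$ in probability. The function $\log(1+|\cdot|^2)$ is globally $\delta$-H\"older. The law of large numbers applied to $\gamma_\infty$ therefore gives
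\[\frac1n\sum_if(u_i)\log(1+|\gamma_n(u_i)|^2)\to\int f\log(1+|\gamma_\infty|^2)\,d\vv .\]
Adding $f\vv$ to $\mathsf m$ is the Cameron-Martin form of the weight $e^{\int\phi f\,d\vv}$. This proves \eqref{LLN}.

Thus the right side of \eqref{LLN} is the same for $L$ and $L'$, for all $f$ near a large constant. By uniqueness of the Laplace transform, the joint marginals of $(\Phi,\Lambda(\bz))$ agree. This remains true after adding any finite set of points of weight $0$ outside $P$. By Fubini's theorem, under the finite measures in \eqref{LLN}, all joint moments of the bounded variables $\int\psi'(u,\Lambda(u))\vv(du)$, $\psi'\in C(\PP(E))$, agree, jointly with $(\Phi,\Lambda(\bz))$. These variables determine $\Lambda$. Finally, by \eqref{marginal}, neither measure charges the event that some $\Lambda(z_\ell)$ lies in $L$ or $L'$. So the two measures are equal.\qed

\subsection{Proof of Theorem \ref{th:gauge}}
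The map $h$ is an isomorphism of Hermitian holomorphic bundles from $(\db+A^{0,1},|h\cdot|^2)$ to $(\db+(h.A)^{0,1},|\cdot|^2)$. Apply \eqref{changemetric} with $g_E'=|h\cdot|^2$. This gives the identity with $L$ on the right and $hL$ on the left. Theorem \ref{th:main} removes both choices. Weyl covariance was noted after Definition \ref{def:PI}.\qed

\section{Correspondence with Liouville theory}

The argument is that of \cite[Section 7]{GKR}, combined with \eqref{laplace}. By \eqref{changemetric} we may assume that the metric of $N$ is admissible. For weights $\alpha_i<Q$ at points $x_i$, put $B_{\rm L}=\sum_{i<i'}\alpha_i\alpha_{i'}G(x_i,x_{i'})$. The Liouville correlation function \cite{GRV} with coupling $qb=2\min(b,1/b)$ and cosmological constant $\tilde\kappa_b$ is
\[\Big\langle\prod_iV_{\alpha_i}(x_i)\Big\rangle^{\rm L}=Ze^{B_{\rm L}}\int_\R e^{(\sum\alpha_i-Q\chi)c}\,\E\Big[\exp\Big(-\tilde\kappa_b\int e^{qb(c+\sum\alpha_iG(\cdot,x_i))}dM_{qb}\Big)\Big]dc .\]
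For $k=3$, replace $\tilde\kappa_bM_{qb}$ by the critical measure $\theta$.

For $0\neq\Gamma\in W_\bz$, let $y_i$ be its zeros as a section of $K_\Sigma\otimes N^{-1}(\bz)$, with multiplicities $n_i$. Put $C(\Gamma)=\int\log|\Gamma|\,d\vv$ and $\alpha_\ell=2b(j_\ell+1)+1/b$.

\begin{theorem}\label{th:Liouville}
Let $k>2$, let $\bz$ be large, and assume $2h^1<s<2\dim W_\bz$. The correlation function $\int e^{\sum(\mu_\ell x_\ell-\bar\mu_\ell\bar x_\ell)}\rho^L_{\bz,\ba}(dx)$ is a tempered distribution in $\mu$. It is the image under $\Gamma\mapsto(\Res_{z_\ell}\Gamma)_\ell$ of
\[e^{\frac k\pi\|\beta\|_2^2+\frac{2i}\pi{\rm Im}\int\Gamma\beta}\,e^{B-B_{\rm L}-sC(\Gamma)}\Big\langle\prod_\ell V_{\alpha_\ell}(z_\ell)\prod_iV_{-n_i/b}(y_i)\Big\rangle^{\rm L}d\Gamma .\]
Here $d\Gamma$ is the Haar measure on $W_\bz$ fixed by $\mathfrak q_N$ and Fourier inversion. If $y_i=z_\ell$, the two weights are added.
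\end{theorem}

\begin{proof}
The density $\sfp_\vartheta(y)$ is the integral of $e^{\overline{y(\Gamma)}-y(\Gamma)-\|\Gamma\|_\vartheta^2}$ over $W_\bz$. Insert this in \eqref{marginal} and pair with a test function. By \eqref{gram},
\[\int_\R e^{sbc}\,\E\big[e^{-\|\Gamma\|^2_{e^{2U+2bc}\theta}}\big]dc\leq C|\Gamma|_W^{-s},\]
so Fubini's theorem applies under the assumption on $s$. Since the metrics are admissible, the Poincar\'e-Lelong formula gives
\[\log|\Gamma|=\sum_\ell G(\cdot,z_\ell)-\sum_in_iG(\cdot,y_i)+C(\Gamma),\qquad\sum_in_i=m-\chi-\deg N .\]
It follows that $sb=\sum_\ell\alpha_\ell-\sum_in_i/b-Q\chi$. Translate $c$ by $C(\Gamma)/b$ and apply \eqref{laplace}.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Proof of Lemma \ref{l:moments}}
By a dyadic decomposition, the second claim follows from
\begin{equation}\label{thetaballs}
\E[\theta(B(x,r))^t]\leq Cr^{(2+2b^2)t-Ct^2}\qquad\text{for small }t>0 .
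\end{equation}
For $k>3$, both \eqref{thetaballs} and the negative moments are standard. For $k<3$ they follow from the identity $\E[\theta(B)^t]=C_t\E[M_{2/b}(B)^{b^2t}]$, valid for $t<b^{-2}$, which is a consequence of \eqref{laplace}. It remains to prove uniformity as $b\uparrow1$; the case $k=3$ then follows from Fatou's lemma.

Let $Z_b$ be $\kappa_b$ times the $M_{2b}$-mass of $B(0,1/2)$ for the Dirichlet GFF of the unit disc. Changing the normalisation of $X$ multiplies $\theta$ by a log-normal variable, which is harmless by H\"older's inequality. By the Markov property, the mass of a disc of radius $r/2$ then lies between constant multiples of $r^{2+2b^2}e^{2b\inf\mathsf h}Z_b$ and $r^{2+2b^2}e^{2b\sup\mathsf h}Z_b$. Here $\mathsf h$ is an independent Gaussian harmonic function. So it suffices to bound the moments of $Z_b$.

Take three equal weights $(2Q-b/2)/3$ in the DOZZ formula \cite{KRV2}. It expresses the moment of order $1/4$ of a chaos integral, which dominates a multiple of the mass of a disc, as $(\Gam(b^2)/\Gam(1-b^2))^{1/4}$ times a function continuous at $b=1$. Hence $\E[Z_b^{1/4}]$ stays bounded, and \eqref{thetaballs} follows.

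By \cite{APS}, $Z_b$ converges in law to a positive variable. So $\mathsf F(v)=\sup_b\PP(Z_b\leq e^{-v})\to0$ as $v\to\infty$, where $b$ ranges over an interval ending at $1$. The Markov property in two disjoint discs gives
\[\mathsf F(5v/4)\leq Ce^{-v^2/C}+\mathsf F(v)^2\]
for large $v$. Since $(5/4)^2<2$, induction gives $\mathsf F(v)\leq C'e^{-v^2/C'}$. This bounds all negative moments.\qed

\subsection{Proof of Lemma \ref{l:atom}}
\emph{The case $k<3$.} The Mecke formula gives
\[\Q_w[F]=\lambda_b\int_0^\infty t_0^{-1/b^2}\,\E\Big[V_{2/b}(w)\frac{F(\theta+t_0\delta_w)}{t_0+\theta(D)}\Big]dt_0 .\]
The added atom does not affect $Y_w$, $Y_w(r)$ or $\theta_*$. The insertion multiplies $\theta$ by a function comparable to $|\zeta-w|^{-4}$ near $w$. For every $t_1\geq0$,
\[\int_0^\infty t_0^{-1/b^2}\,\frac{\one_{t_0+t_1>T}}{t_0+t_1}\,dt_0\leq CT^{-1/b^2}.\]
So (i) follows from Lemma \ref{l:moments}. Since $2<1+b^2$, the same lemma shows that $\theta(D)$ is tight under the insertion, uniformly in $w$. Outside a neighbourhood of $p$, the weighted law depends continuously on $w$ in total variation. Then (ii) follows by dominated convergence.

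\smallskip\noindent\emph{The case $k>3$.} Here $\Q_w[F]=\kappa_b\E[V_{2b}(w)F/t]$. Put $\eta=b^{-2}-1$. Let $I(dx)=|x|^{-4b^2}M_{2b}(dx)$ for the Dirichlet GFF of the unit disc. For positive continuous $f$,
\begin{equation}\label{tail}
\PP\Big(\int_{|x|<1/2}f\,dI>T\Big)\sim\bar R\,f(0)^\eta\,T^{-\eta},\qquad\eta\bar R=\frac1{\pi b^2\Gam(b^{-2})}\Big(\frac{\pi\Gam(b^2)}{\Gam(1-b^2)}\Big)^{1/b^2}.
\end{equation}
For the field with covariance $-\log|x-y|$ and $f=1$, this is the localised tail estimate of \cite[Section 3.1]{RV2}, with $\bar R$ the reflection coefficient at weight $2b$. The mass outside any disc around $0$ has moments of all orders below $\eta+1$, so only an arbitrarily small disc matters. This allows us to insert $f$. It also allows us to remove the independent harmonic part of that field, which vanishes at $0$ and has Gaussian tails. Note that $\eta\bar R\kappa_b^{1/b^2}=\lambda_b$.

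Use the Markov property in $B(w,r)$, with harmonic part $\mathsf h$, so that $\mathsf h(w)=X_r(w)$. The insertion $V_{2b}(w)$ weights the exterior field by $r^{2b^2}e^{2bX_r(w)}$, and
\[\theta(B(w,r/2))=\kappa_b\,r^{2+2b^2}\int_{|x|<1/2}e^{2b\mathsf h(w+rx)}I(dx)\]
with $I$ independent of the exterior. Let $\mathsf o=\sup_{B(w,r/2)}|\mathsf h-\mathsf h(w)|$. For a function $F\geq0$ of the exterior field, \eqref{tail} gives
\begin{equation}\label{inner}
\E\big[V_{2b}(w)\one_{\theta(B(w,r/2))>T}F\big]\leq CT^{-\eta}\,\E\big[r^{2/b^2}e^{\frac2bX_r(w)}e^{2b\eta\mathsf o}F\big].
\end{equation}
Under the weight $r^{2/b^2}e^{\frac2bX_r(w)}$, whose total mass is bounded, $\mathsf o$ has Gaussian tails uniformly in $w$ and $r$.

For (ii), take $r$ small and fixed. The mass of $D\setminus B(w,r/2)$ exceeds $\eps T$ with probability $o(T^{-\eta})$, uniformly in $w$. As $w\to p$, $\mathsf h(w+r\,\cdot)$ converges uniformly on $\{|x|\leq1/2\}$ in probability. By \eqref{tail}, with the domination used in \eqref{inner}, for each $t_1>0$,
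\[T^\eta\,\kappa_b\E\big[V_{2b}(w)\one_{t>t_1T}F\big]\to\kappa_b^{1/b^2}\bar R\,t_1^{-\eta}\,\E\big[r^{2/b^2}e^{\frac2bX_r(p)}F\big].\]
The last expectation is $\E[V_{2/b}(p)F]$. Dividing by $t$ gives (ii).

For (i), we bound $1/t$ by $1/T$. Let $\mc A_n=\{2^{-n-1}\leq|\zeta-w|<2^{-n}\}$ and $B_n=B(w,2^{-n-2})$. If $t>T$, then $B_n$ or $D\setminus B_n$ has mass greater than $T/2$.

For the first event use \eqref{inner} with $r=2^{-n-1}$ and $F=(2^{-2n}\theta(\mc A_n))^\delta$. The weight multiplies $\theta$ on $\mc A_n$ by at most $C2^{4n}$. The Cauchy-Schwarz inequality and \eqref{multifractal} then give the bound $CT^{-\eta}2^{-2nb^2\delta(1-2\delta)}$.

For the second event, Markov's inequality and \eqref{multifractal}, summed over dyadic annuli, give the bound
\[CT^{-\eta}2^{-2n\delta}\,\E\big[V_{2b}(w)\,\theta(D^+\setminus B_n)^{\eta+\delta}\big]\leq CT^{-\eta}2^{-2n\delta+2nb^2\delta(\eta+\delta)}=CT^{-\eta}2^{-2nb^2\delta(1-\delta)}.\]
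Summing over $n$, for $\delta<1/2$, proves the second inequality in (i).

The same splitting at the scale $r_0$, with H\"older's inequality and Lemma \ref{l:moments}, gives the bound $CT^{-\eta}$ when $F$ is any negative power of $\theta_*$, or a small power of $1+Y_w-Y_w(r_0)$. The first inequality in (i) follows from the Cauchy-Schwarz inequality, after decreasing $\delta$.\qed

\end{document}
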